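\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tpi}{(2\pi\sqrt{-1})}

\title{Hodge bases and the motivic formula for Whittaker periods of $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hara and Namikawa's conditional formula for the Whittaker periods of $\GL_n$ over totally real fields and CM fields. The required factorization of Deligne's period is read off from one triangular matrix.
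\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomological cuspidal automorphic representation gives rise to periods in two ways. One may compare its Whittaker model with its realization in the cohomology of a locally symmetric space, or one may compare the Betti and de Rham realizations of its conjectural motive. The two constructions have little in common, but both govern critical $L$-values. Hara and Namikawa \cite{HN} used this fact to express periods of the first kind through periods of the second. The purpose of this article is to simplify their proof.

Let $F$ be a totally real field or a CM field, and let $\pi$ be a cohomological irreducible cuspidal automorphic representation of $\GL_n(F_{\mathbf A})$. For each permissible signature $\ep$, Raghuram and Shahidi \cite{RS} define a \emph{Whittaker period} $p(\pi,\ep)$. If $(\pi',\ep')$ is a similar pair for $\GL_{n-1}$ which interlaces with $(\pi,\ep)$, a theorem of Raghuram \cite{Rag} relates $L(\frac12,\pi\times\pi')$ to $p(\pi,\ep)p(\pi',\ep')$. A sequence of pairs of degrees $n,n-1,\dots,1$, each interlacing with the next, will be called a \emph{chain} (Definition~\ref{dfn:chain}).

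Let $\M=\M[\pi]$ be the motive of $\pi$, with coefficient field $E$ and Hodge types $(p_{\tau,i},q_{\tau,i})$, where $p_{\tau,1}<\dots<p_{\tau,n}$. Let $c_{\beta,v}(\M)$ be Yoshida's fundamental periods \cite{Yos} at an archimedean place $v$, and put
\[
 \lambda(\M)=\sum_{\tau\colon F\hookrightarrow\C}\ \sum_{i=1}^n(n-i)p_{\tau,i},
 \qquad
 \widetilde c(\M)=\prod_{v\mid\infty}\ \prod_{1\le\beta<n/2}c_{\beta,v}(\M).
\]
The symbol $\sim$ means equality up to a nonzero algebraic factor. We write $g(\pi)$ for the least gap \eqref{eq:gap} in the highest weight of $\pi$. That weight is \emph{in a good position} when $g(\pi)\ge0$.

\begin{thm}[$=$ Theorem~\ref{thm:main}; {\cite[Theorems 1.1 and 7.8]{HN}}]\label{thm:intro}
Suppose that the purity weight of $\pi$ is even and that its highest weight is in a good position. Then chains starting at $(\pi,\ep)$ exist. Assume
\begin{itemize}
\item[--] Clozel's conjecture on the existence of motives \textup{(Conjecture~\ref{conj:C});}
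\item[--] Deligne's conjecture, in the form $L\sim c^+$ used in \cite{HN}, for the $n-1$ Rankin--Selberg motives of one such chain \textup{(}see \eqref{eq:D}\textup{);}
\item[--] Hara and Namikawa's conjecture on archimedean zeta integrals \textup{(Conjecture~\ref{conj:A}).}
\end{itemize}
Then
\begin{equation}\label{eq:main}
 \bigl(p({}^\sigma\pi,\ep)\bigr)_{\sigma\colon E\hookrightarrow\C}
 \sim\tpi^{\lambda(\M)}\,\widetilde c(\M)\times
 \begin{cases}
 1&\text{for odd $n$},\\
 c^{-\ep}(\Res_{F/\Q}\M)&\text{for even $n$}.
 \end{cases}
\end{equation}
If $g(\pi)\ge2$, there is a chain all of whose $L$-values are nonzero. For that chain it suffices to assume Deligne's conjecture in the form $L\in\Qb\,c^+$.
\end{thm}

We keep the outline of \cite{HN}: compare Raghuram's theorem with Deligne's conjecture, and descend to $\GL_1$ through representations supplied by Bhagwat and Raghuram \cite{BR}. The simplification concerns the main step, the factorization of Deligne's period of a tensor product. In \cite{HN}, as in Bhagwat's work \cite{Bha} over $\Q$, it rests on Yoshida's structure theorem for invariant polynomials and on his result for tensor products \cite[Theorem 3, Proposition 12]{Yos}. Admissible types are then determined case by case. For CM fields, one also passes to the maximal totally real subfield and extracts a square root at the end.

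We need none of these steps. We choose generators of the Hodge lines which the infinite Frobenius permutes up to sign. Each period then splits into a Betti factor and a de Rham factor. For a tensor product, the first is a determinant of Kronecker products and the second is the determinant of a triangular matrix. A single computation covers both parities of $n$, both kinds of fields and the $\Gamma$-factors (Proposition~\ref{prop:tensor}). The auxiliary weights are also constructed in the same way for both kinds of fields (Lemma~\ref{lem:chain}).

\begin{rem}
Bases adapted to the Hodge decomposition are the tool of Harris \cite{Har} and of Harris and Lin \cite{HL}. The latter factor Deligne's periods of tensor products over CM fields into quadratic periods and relate these to Whittaker periods; see also \cite{GH}. The description of $c_{\beta,v}$ as a determinant, used in Lemma~\ref{lem:yoshida}, appears in Deligne and Raghuram \cite[Section 2.3]{DR}. They explain Yoshida's theory by the existence of an open orbit, and our basis amounts to a rational point of that orbit.
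\end{rem}

\begin{rem}\label{rem:nonvanishing}
The relation $L\sim c^+$ includes the assertion $L\ne0$, whereas Deligne's own formulation allows a central value to vanish. The proof of \cite[Theorem 7.8]{HN} uses this nonvanishing without comment. Theorem~\ref{thm:intro} therefore gives their result for all the weights they allow, under the hypothesis as they use it, and it removes the tacit assumption when $g(\pi)\ge2$. When $g(\pi)\le1$, neither \cite{HN} nor this article proves that a chain with nonzero $L$-values exists. In that range, a reader who grants only $L\in\Qb\,c^+$ must also assume that there is such a chain.
\end{rem}

Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:periods} and~\ref{sec:tensor} contain the linear algebra, which is unconditional. Sections~\ref{sec:auto} and~\ref{sec:whittaker} state the automorphic inputs and the conjectures. The theorem is proved in Section~\ref{sec:main}.

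\section{Notation}\label{sec:notation}

Let $F^+$ be the maximal totally real subfield of $F$, and put $r=[F:F^+]$. Complex conjugation is denoted by $\rho$. The letter $\tau$ always stands for an embedding $F\hookrightarrow\C$, and $v$ for an archimedean place. We write $\tau\mid v$ for the $r$ embeddings inducing $v$. A \emph{signature} is a family of signs $\ep=(\ep_v)_v$ with $\ep_v=1$ at complex places. On $E\otimes_\Q\C=\prod_{\sigma\colon E\hookrightarrow\C}\C$, the relation $\sim$ is understood componentwise. Finally, $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

\section{Fundamental periods of regular motives}\label{sec:periods}

In this section and the next we fix $\sigma\colon E\hookrightarrow\C$, and every period means its $\sigma$-component.

\subsection{Hodge bases}

Let $\M$ be a pure motive over $F$ with coefficients in $E$. Put
\[
 V_\tau=H_{\rm B}(\M_\tau)\otimes_{E,\sigma}\C
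 \cong H_{\rm dR}(\M)\otimes_{E\otimes F,\,\sigma\otimes\tau}\C,
 \qquad V_v=\bigoplus_{\tau\mid v}V_\tau .
\]
These spaces carry a Betti and a de Rham $\Qb$-structure, whose bases we call Betti bases and de Rham bases. The Hodge filtration is defined over the de Rham structure. The infinite Frobenius $F_\infty$ is a linear involution of $V_v$, defined over the Betti structure, which maps $V_\tau^{p,q}$ onto $V_{\rho\tau}^{q,p}$. Its eigenspaces are denoted by $V_v^\pm$. The realization of $\Res_{F/\Q}\M$ is $\bigoplus_vV_v$, compatibly with all these structures. Up to $\sim$, its periods $\delta$ and $c^\pm$ are therefore products over $v$.

Assume that $\M$ is \emph{regular} of rank $n$. This means that each $V_\tau$ is a sum of $n$ Hodge lines, of types $(p_{\tau,i},q_{\tau,i})$ with $p_{\tau,1}<\dots<p_{\tau,n}$. The involution $F_\infty$ permutes these lines. Choose a generator of one line in each orbit and transport it by $F_\infty$. We obtain a \emph{Hodge basis} $(e_{\tau,i})$ with
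\begin{equation}\label{eq:frob}
 F_\infty e_{\tau,i}=\pm e_{\rho\tau,\,n+1-i}.
\end{equation}
Its $\Qb$-span $H_v$ is a third $\Qb$-structure on $V_v$, and it is stable under $F_\infty$.

We compare $H_v$ with the other two structures. Let $b_v^\pm$ be the determinant of a Betti basis of $V_v^\pm$ with respect to a basis of $H_v^\pm$. Choose de Rham bases with $\omega_{\tau,i}\in\Fil^{p_{\tau,i}}V_\tau$, and define $x_{\tau,i},y_{\tau,i}\in\C^\times$ by
\begin{equation}\label{eq:triangular}
 e_{\tau,i}\in x_{\tau,i}\,\omega_{\tau,i}+\sum_{j>i}\C\,\omega_{\tau,j},
 \qquad y_{\tau,i}=\tpi^{p_{\tau,i}}x_{\tau,i}.
\end{equation}
These choices are made once for each motive.

\begin{dfn}
For a signature $\ep$, put
\begin{align*}
 \Omega(\M,\ep)&=\prod_v(b_v^{-\ep_v})^{\lfloor n/2\rfloor}(b_v^{\ep_v})^{\lfloor(n-1)/2\rfloor}\cdot\prod_{\tau,i}y_{\tau,i}^{\,n-i},\\
 \Delta(\M)&=\prod_vb_v^+b_v^-\cdot\prod_{\tau,i}y_{\tau,i}.
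\end{align*}
\end{dfn}

In rank one, $\Omega(\M,\ep)=1$. Since $\delta$ is the determinant of a Betti basis with respect to a de Rham basis, we have
\begin{equation}\label{eq:Delta}
 \Delta(\M)\sim\tpi^{\sum_{\tau,i}p_{\tau,i}}\,\delta(\Res_{F/\Q}\M).
\end{equation}

\subsection{Yoshida's periods}

Suppose in this subsection that $\M$ is \emph{in a good position}, that is, $p_{\tau,i}<p_{\tau',i+1}$ whenever $\tau,\tau'\mid v$. Then
\[
 Q_k=V_v\big/\langle e_{\tau,i}:\tau\mid v,\ i>k\rangle
\]
is the quotient of $V_v$ by a step of the Hodge filtration. For even $n$, Deligne's period $c_v^\pm(\M)$ is the determinant of $V_v^\pm\to Q_{n/2}$ in Betti and de Rham bases. We put $c^{\ep}(\Res_{F/\Q}\M)=\prod_vc_v^{\ep_v}(\M)$. For constant $\ep$, this is the usual period.

Let $X=(X^+\ X^-)$ be the period matrix. Its columns express Betti bases of $V_v^+$ and $V_v^-$ in the basis $(\omega_{\tau,i})$, ordered by increasing $p_{\tau,i}$. For $1\le\beta<n/2$, Yoshida's period is $c_{\beta,v}(\M)=f_\beta(X)$. Here $f_\beta$ is a nonzero polynomial over $\Q$, unique up to a scalar by \cite[Theorem 1]{Yos}, such that
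\begin{equation}\label{eq:type}
 f_\beta\bigl(P\,Y\operatorname{diag}(h^+,h^-)\bigr)
 =\det P_{[r\beta]}\,\det P_{[r(n-\beta)]}\,\det h^+\det h^-\,f_\beta(Y).
\end{equation}
In this identity $P$ runs over the lower parabolic subgroup preserving the Hodge filtration, $P_{[k]}$ is its upper left $k\times k$ block, and $h^\pm$ are invertible matrices of size $\dim V_v^\pm$.

\begin{rem}
At a complex place, $c_{\beta,v}$ involves both embeddings and $\beta$ counts blocks of size two, as in the proof of \cite[Proposition 4.9 (2)]{HN}. The product defining $\widetilde c$ is printed in \cite{HN} as a product over embeddings. Each place must be counted only once, and this is also what that proposition yields.
\end{rem}

\begin{lem}\label{lem:yoshida}
If $\M$ is in a good position, then $\Omega(\M,\ep)$ agrees up to $\sim$ with the right-hand side of \eqref{eq:main}.
\end{lem}

\begin{proof}
By \eqref{eq:triangular}, the basis $(e_{\tau,i})_{i\le k}$ of $Q_k$ has determinant $x_v(k)=\prod_{\tau\mid v}\prod_{i\le k}x_{\tau,i}$ with respect to the de Rham basis. Consider the map
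\[
 V_v\longrightarrow Q_\beta\oplus Q_{n-\beta},\qquad u\longmapsto(F_\infty u,\,u).
\]
In Betti and de Rham bases, its matrix consists of the first $r\beta$ rows of $(X^+\ {-X^-})$ and the first $r(n-\beta)$ rows of $X$. Its determinant is thus a polynomial in $X$ over $\Q$ which satisfies \eqref{eq:type}.

By \eqref{eq:frob}, the map sends $e_{\tau,i}$ to $(0,e_{\tau,i})$ if $i\le n-\beta$, and to $(\pm e_{\rho\tau,n+1-i},0)$ otherwise. In Hodge bases it is a signed permutation matrix. So the polynomial is nonzero, we may take it as $f_\beta$, and
\[
 c_{\beta,v}(\M)\sim b_v^+b_v^-\,x_v(\beta)\,x_v(n-\beta).
\]
For even $n$, the vectors $e_{\tau,i}\pm F_\infty e_{\tau,i}$ with $i\le n/2$ form a basis of $H_v^\pm$, and they map to the $e_{\tau,i}$ in $Q_{n/2}$. Hence $c_v^\pm(\M)\sim b_v^\pm x_v(n/2)$.

Now multiply these formulae. There are $\lfloor(n-1)/2\rfloor$ values of $\beta$, and each of $x_v(1),\dots,x_v(n-1)$ occurs exactly once. The product of the latter is $\prod_{\tau\mid v}\prod_ix_{\tau,i}^{n-i}$, and the factor $\tpi^{\lambda(\M)}$ turns every $x_{\tau,i}$ into $y_{\tau,i}$.
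\end{proof}

\section{Periods of tensor products}\label{sec:tensor}

Call a signature $\ep$ \emph{adapted} to a regular motive $\M$ of rank $n$ if $\dim V_v^{\ep_v}=\lceil n/2\rceil$ at every real place. This is no condition for even $n$. For odd $n$, it says that $F_\infty$ acts on the middle Hodge line by $\ep_v$. Objects attached to a second motive $\M'$ carry a prime.

\begin{prop}\label{prop:tensor}
Let $\M$ and $\M'$ be regular of ranks $n$ and $n-1$, and let $k$ be an integer such that, for all $\tau$, $i$ and $j$,
\begin{equation}\label{eq:interlaceHodge}
 p_{\tau,i}+p'_{\tau,j}<k\iff i+j\le n.
\end{equation}
Let $\ep$ and $\ep'$ be adapted signatures with $\ep_v\ep'_v=(-1)^{k+1}$ at real places. Put $T=\Res_{F/\Q}(\M\otimes\M')$. Then $T(k)$ is critical, and
\[
 L_\infty(k,T)\,c^+(T(k))\sim\Omega(\M,\ep)\,\Omega(\M',\ep')\,\Delta(\M').
\]
\end{prop}

\begin{proof}
The space $W_v=\bigoplus_{\tau\mid v}V_\tau\otimes V'_\tau$ has the basis $e_{\tau,i}\otimes e'_{\tau,j}$. Up to sign, $F_\infty$ permutes it by $(\tau,i,j)\mapsto(\rho\tau,n+1-i,n-j)$. This permutation exchanges
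\[
 S_v=\{(\tau,i,j):\tau\mid v,\ i+j\le n\}
\]
with its complement. By \eqref{eq:interlaceHodge}, the vectors indexed by $S_v$ therefore have types $(p,q)$ with $p<k\le q$, and the others have $q<k\le p$. So $T(k)$ is critical. With $\eta=(-1)^k$, the definitions in \cite[Section 5]{Del} give
\begin{align*}
 L_\infty(k,T)&=\prod_v\prod_{S_v}\Gamma_\C(k-p_{\tau,i}-p'_{\tau,j})
 \sim\prod_v\prod_{S_v}\tpi^{p_{\tau,i}+p'_{\tau,j}-k},\\
 c^+(T(k))&\sim\prod_v\tpi^{k\#S_v}\det\bigl(W_v^\eta\to W_v/\Fil^kW_v\bigr).
\end{align*}

As $\xi=e_{\tau,i}\otimes e'_{\tau,j}$ runs over the vectors indexed by $S_v$, the vectors $\xi+\eta F_\infty\xi$ form a basis of $W_v^\eta$. Let $B_v$ be the determinant of a Betti basis with respect to it. Modulo $\Fil^k$, this basis becomes the family of the $\xi$. The quotient has the de Rham basis $(\omega_{\tau,i}\otimes\omega'_{\tau,j})_{S_v}$. Order $S_v$ by $i+j$. By \eqref{eq:triangular}, the matrix of the $\xi$ in the de Rham basis is then triangular, with diagonal entries $x_{\tau,i}x'_{\tau,j}$. Hence
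\[
 L_\infty(k,T)\,c^+(T(k))\sim\prod_v\Bigl(B_v\prod_{S_v}y_{\tau,i}\,y'_{\tau,j}\Bigr)
 =\prod_vB_v\cdot\prod_{\tau,i}y_{\tau,i}^{\,n-i}\cdot\prod_{\tau,j}(y'_{\tau,j})^{n-j}.
\]
The powers of $y$ and $y'$ are those of $\Omega(\M,\ep)\Omega(\M',\ep')\Delta(\M')$. Dropping the index $v$, it remains to show that
\begin{equation}\label{eq:B}
 B\sim(b^{-\ep})^{\lfloor n/2\rfloor}\,(b'^{\,\ep'})^{\lfloor n/2\rfloor}\cdot
 (b^{\ep})^{\lfloor(n-1)/2\rfloor}\,(b'^{\,-\ep'})^{\lceil n/2\rceil}.
\end{equation}
We use $\det(A\otimes A')=(\det A)^{m'}(\det A')^{m}$ for square matrices of sizes $m$ and $m'$.

At a real place, $\eta=-\ep\ep'$, and so
\[
 W^\eta=(V^{-\ep}\otimes V'^{\,\ep'})\oplus(V^{\ep}\otimes V'^{\,-\ep'}).
\]
This decomposition respects the Betti structures and the $\Qb$-spans of the Hodge bases. The four spaces have dimensions $\lfloor n/2\rfloor$, $\lfloor n/2\rfloor$, $\lceil n/2\rceil$ and $\lfloor(n-1)/2\rfloor$, in this order. This gives \eqref{eq:B}.

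At a complex place, fix $\tau\mid v$. Projection identifies $V_v^\pm$, $V_v'^{\,\pm}$ and $W_v^\pm$ with $V_\tau$, $V'_\tau$ and $V_\tau\otimes V'_\tau$, again respecting both structures. Thus $b^+\sim b^-$, $b'^+\sim b'^-$ and $B\sim(b^+)^{n-1}(b'^+)^n$, which is \eqref{eq:B}.
\end{proof}

\section{Cohomological representations and their motives}\label{sec:auto}

\subsection{Weights and signatures}

From now on, a \emph{representation of degree $n$} is a cohomological irreducible cuspidal automorphic representation $\pi$ of $\GL_n(F_{\mathbf A})$. Its highest weight $\mu=(\mu_{\tau,1}\ge\dots\ge\mu_{\tau,n})_\tau$ is the one for which $\pi_\infty\otimes\mathcal V(\mu)^\vee$ has nonzero relative Lie algebra cohomology, where $\mathcal V(\mu)$ is the algebraic representation of highest weight $\mu$. By \cite[Lemme 4.9]{Clo}, it is \emph{pure}: there is an integer $w=w(\pi)$, the purity weight, with
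\[
 \mu_{\tau,i}+\mu_{\rho\tau,\,n+1-i}=w\qquad\text{for all $\tau$ and $i$}.
\]
Put
\begin{equation}\label{eq:gap}
 g(\pi)=\min_{v,\ 1\le i<n}\Bigl(\min_{\tau\mid v}\mu_{\tau,i}-\max_{\tau\mid v}\mu_{\tau,i+1}\Bigr),
\end{equation}
with $g(\pi)=\infty$ for $n=1$. By purity, $g(\pi)\ge0$ is the good position of \cite[Definition 7.5]{HN}.

A signature is \emph{permissible} for $\pi$ if it occurs, as a character of the group of connected components at infinity, in the cohomology of bottom degree. For even $n$, every signature is permissible. For odd $n$, exactly one is, and at a real place it is given by the action of $-1_n$. Twisting $\pi$ by a quadratic character $\chi$ then multiplies $\ep_v$ by $\chi_v(-1)$.

For $\alpha\in\mathrm{Aut}(\C)$, the conjugate ${}^\alpha\pi$ has highest weight $(\mu_{\alpha^{-1}\tau})_\tau$ by \cite[Th\'eor\`eme 3.13]{Clo}. It has the same $w$, the same $g$ and the same permissible signatures as $\pi$.

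\begin{thm}[Bhagwat and Raghuram {\cite[Theorem 2.10]{BR}}]\label{thm:BR}
Let $\mu$ be a dominant pure weight of $\GL_n$ over $F$ with purity weight $0$ and with $\sum_i\mu_{\tau,i}=0$ for every $\tau$. Then there is a representation of degree $n$ with highest weight $\mu$.
\end{thm}

The reference treats $n\ge2$. For $n=1$, take the trivial character.

\subsection{Motives}

We use Clozel's conjecture \cite[Conjecture 4.5]{Clo} with the same properties of the motives as \cite{HN}.

\begin{conj}\label{conj:C}
To each representation $\pi$ of degree $n$ is attached a pure motive $\M[\pi]$ of rank $n$ over $F$, with coefficients in a sufficiently large number field $E$. Its $\sigma$-component corresponds to ${}^\sigma\pi\otimes\lvert\det\rvert^{(1-n)/2}$ at every place, and
\begin{equation}\label{eq:det}
 \delta(\Res_{F/\Q}\M[\pi])\sim\tpi^{-\sum_{\tau,i}p_{\tau,i}}.
\end{equation}
\end{conj}

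Relation \eqref{eq:det} belongs to the usual conjectural formalism, in which a motive of rank one over $\Q$ is a Tate twist of an Artin motive \cite[Section 6]{Del}. It is used in \cite{HN} just before their formula (7.2). By \eqref{eq:Delta}, it says that $\Delta(\M[\pi])\sim1$.

At infinity, the correspondence says that $\M[\pi]$ is regular, and that on the component belonging to $\pi$ itself\footnote{We give $\Q(1)$ the type $(-1,-1)$. Section 5.1 of \cite{HN} lists the Hodge types with the opposite sign. The identities of $L$-functions and the $\Gamma$-factors used in their proof require the present one.}
\begin{equation}\label{eq:hodge}
 p_{\tau,i}=i-1-\mu_{\tau,i}.
\end{equation}
Consequently $\lambda(\M[\pi])$ is independent of $\sigma$, and $\M[\pi]$ is in a good position exactly when $g(\pi)\ge0$.

Moreover, the permissible signatures are the adapted ones. To see this, let $n$ be odd and $v$ real, and let $\mathrm{sgn}^a\lvert\cdot\rvert^{w/2}$ be the one-dimensional summand of the Langlands parameter of $\pi_v$. Then $-1_n$ acts on $\pi_v$ by $(-1)^{a+(n-1)/2}$ and on the coefficients by $(-1)^{w/2}$. On the middle Hodge line, of type $(p,p)$ with $p=(n-1-w)/2$, the involution $F_\infty$ acts by $(-1)^{a+p}$. This is the product of the two preceding signs.

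\section{Whittaker periods and critical values}\label{sec:whittaker}

A \emph{pair} $(\pi,\ep)$ consists of a representation and a permissible signature. For every $v$, choose a generator $[\pi_v]^{\ep_v}$ of the $\ep_v$-eigenline in the relative Lie algebra cohomology of bottom degree, with $\pi_v$ realized in its Whittaker model. These generators define an embedding of the Whittaker model of $\pi_{\rm fin}$ into cuspidal cohomology. The period $p(\pi,\ep)\in\C^\times$ is the number by which this embedding must be divided in order to respect the rational structures \cite[Definition/Proposition 3.3]{RS}. For $n=1$ we use the tautological generators. Then $p(\pi,\ep)\sim1$, because $\pi_{\rm fin}$ takes algebraic values.

\begin{dfn}\label{dfn:chain}
Pairs $(\pi,\ep)$ and $(\pi',\ep')$ of degrees $n$ and $n-1$ \emph{interlace} if $\ep_v\ep'_v=(-1)^n$ at real places and
\begin{equation}\label{eq:interlace}
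 \mu_{\tau,i}\ge-\mu'_{\tau,\,n-i}\ge\mu_{\tau,i+1}\qquad\text{for all $\tau$ and $1\le i<n$}.
\end{equation}
A \emph{chain} starting at $(\pi,\ep)=(\pi_n,\ep_n)$ is a sequence of pairs $(\pi_m,\ep_m)$ of degrees $m=n,\dots,1$ in which consecutive terms interlace.
\end{dfn}

For interlacing pairs, the branching rule gives a rational $\GL_{n-1}$-invariant functional on $\mathcal V(\mu)^\vee\otimes\mathcal V(\mu')^\vee$. Pair $[\pi_v]^{\ep_v}$ with $[\pi'_v]^{\ep'_v}$ by means of this functional, the wedge product and the local Rankin--Selberg integral at $s=\frac12$. The resulting number is the archimedean zeta integral $\widetilde{\mathcal I}_v$ of \cite[Section 6.3]{HN}.

\begin{thm}[Raghuram {\cite[Theorem 1.1]{Rag}}]\label{thm:Rag}
For interlacing pairs,
\[
 L_{\rm fin}(\tfrac12,\pi\times\pi')\prod_v\widetilde{\mathcal I}_v\ \in\ \Qb\cdot p(\pi,\ep)\,p(\pi',\ep').
\]
\end{thm}

This is the case $m=0$ of the cited theorem. Its constant $p_\infty$ is the inverse of $\prod_v\widetilde{\mathcal I}_v$, and its Gauss sum is algebraic.

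\begin{conj}[{\cite[Conjecture 6.8]{HN}}, at $s=\frac12$ and without twist]\label{conj:A}
The generators $[\pi_v]^{\ep_v}$ can be chosen so that $\widetilde{\mathcal I}_v\sim L_v(\frac12,\pi\times\pi')$ for all interlacing pairs and all $v$.
\end{conj}

As in the induction of \cite{HN}, one system of generators is used throughout, and it defines the periods in \eqref{eq:main}.

\begin{rem}
In \cite{HN}, the conjecture is stated under their condition (5.2). At real places that condition holds along any chain starting with a constant signature. At complex places it cannot be imposed on the auxiliary representations, either here or in \cite{HN}: every character interlacing with a representation of $\GL_2$ of highest weight $0$ violates it. For complex places the conjecture is known; see \cite{IM,HMN} and \cite[Remark 6.9]{HN}.
\end{rem}

\section{The motivic formula for Whittaker periods}\label{sec:main}

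\subsection{Construction of chains}

\begin{lem}\label{lem:chain}
Let $d\in\{0,2\}$, and let $(\pi,\ep)$ be a pair of degree $n\ge2$ with $w=w(\pi)$ even and $g(\pi)\ge d$. Then it interlaces with a pair $(\pi',\ep')$ of degree $n-1$ such that $w(\pi')=d-w$, $g(\pi')\ge d$ and $\mu'_\tau=\mu'_{\rho\tau}$ for all $\tau$.
\end{lem}

\begin{proof}
For $1\le i<n$, the interval
\[
 J_{v,i}=\Bigl[\,\max_{\tau\mid v}\mu_{\tau,i+1},\ \min_{\tau\mid v}\mu_{\tau,i}-d\,\Bigr]
\]
is nonempty. By purity, the reflection $t\mapsto w-d-t$ carries it onto $J_{v,n-i}$. We can therefore choose integers $\nu_{v,i}\in J_{v,i}$ with $\nu_{v,i}+\nu_{v,n-i}=w-d$. For $i=n/2$, this means taking the midpoint $(w-d)/2$, which is an integer. Comparing endpoints gives $\nu_{v,i}-\nu_{v,i+1}\ge d$.

Put $\mu'_{\tau,j}=-\nu_{v,n-j}$ for $\tau\mid v$. This weight satisfies \eqref{eq:interlace}, has gaps at least $d$, and is pure with $w'=d-w$. Subtract $w'/2$ from every entry. The result has purity weight $0$, and its entries at each $\tau$ sum to zero, so Theorem~\ref{thm:BR} applies. Twisting by $\lvert\det\rvert^{w'/2}$ gives a representation $\pi'$ of highest weight $\mu'$. A further twist by a quadratic character with suitable signs at the real places makes $\ep'_v=(-1)^n\ep_v$ permissible.
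\end{proof}

\subsection{The main theorem}

Let $(\pi,\ep)$ and $(\pi',\ep')$ be interlacing pairs of degrees $n$ and $n-1$, and put $T=\Res_{F/\Q}(\M[\pi]\otimes\M[\pi'])$. By \eqref{eq:hodge} and \eqref{eq:interlace},
\[
 p_{\tau,i}+p'_{\tau,n-i}\le n-2,\qquad p_{\tau,i+1}+p'_{\tau,n-i}\ge n-1 .
\]
Since both sequences increase, \eqref{eq:interlaceHodge} holds with $k=n-1$. The sign condition of Proposition~\ref{prop:tensor} holds as well. The point $n-1$ for $T$ corresponds to $s=\frac12$ for $\pi\times\pi'$. In the form used in \cite{HN}, Deligne's conjecture \cite{Del} therefore reads
\begin{equation}\label{eq:D}
 \bigl(L_{\rm fin}(\tfrac12,{}^\sigma\pi\times{}^\sigma\pi')\bigr)_\sigma\sim c^+(T(n-1)).
\end{equation}

\begin{thm}\label{thm:main}
Let $(\pi,\ep)$ be a pair of degree $n$ with $w(\pi)$ even and $g(\pi)\ge0$.
\begin{enumerate}
\item There is a chain starting at $(\pi,\ep)$. If $g(\pi)\ge2$, it can be chosen so that $L_{\rm fin}(\frac12,{}^\sigma\pi_m\times{}^\sigma\pi_{m-1})\ne0$ for all $m\ge2$ and all $\sigma$.
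\item Assume Conjectures~\ref{conj:C} and~\ref{conj:A}, and assume \eqref{eq:D} for the consecutive terms of one chain starting at $(\pi,\ep)$. Then \eqref{eq:main} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Lemma~\ref{lem:chain} repeatedly, with $d=2$ if $g(\pi)\ge2$ and with $d=0$ otherwise. A representation of purity weight $w$ is the twist of a unitary one by $\lvert\det\rvert^{w/2}$. For $d=2$, the values in question are thus values at $s=\frac32$ in the unitary normalization. They are nonzero because the Euler product converges absolutely there \cite[Theorem 5.3]{JS}.

(2) Enlarge $E$ so that it serves for the whole chain. A conjugate of a chain under $\mathrm{Aut}(\C)$ is again a chain, so it suffices to treat the component belonging to $\pi$ itself. Put
\[
 \theta(\pi_m)=p(\pi_m,\ep_m)\big/\Omega(\M[\pi_m],\ep_m),
\]
and let $\Lambda_m$ be the value at $\frac12$ of the completed $L$-function of $\pi_m\times\pi_{m-1}$. By \eqref{eq:D}, Proposition~\ref{prop:tensor} and \eqref{eq:det},
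\[
 \Lambda_m\sim\Omega(\M[\pi_m],\ep_m)\,\Omega(\M[\pi_{m-1}],\ep_{m-1}).
\]
In particular $\Lambda_m\ne0$. Theorem~\ref{thm:Rag} and Conjecture~\ref{conj:A} then give
\[
 \Lambda_m\sim p(\pi_m,\ep_m)\,p(\pi_{m-1},\ep_{m-1}).
\]
Hence $\theta(\pi_m)\theta(\pi_{m-1})\sim1$ for $2\le m\le n$. Since $\theta(\pi_1)\sim1$, we obtain $\theta(\pi)\sim1$. By Lemma~\ref{lem:yoshida}, this is \eqref{eq:main}.
\end{proof}

\begin{rem}
We have assumed Deligne's conjecture for Rankin--Selberg $L$-functions, as in \cite[Theorem 7.8]{HN}. In \cite[Theorem 1.1]{HN} it is assumed instead for $\Res_{F/F^+}\M\otimes\Res_{F/F^+}\M'$. For a CM field $F$, this motive is
\[
 \Res_{F/F^+}(\M\otimes\M')\oplus\Res_{F/F^+}(\M\otimes\M'^{\rho}).
\]
That version also suffices. As in \cite{HN}, we have $\M[\pi^\rho]=\M[\pi]^\rho$. Take a chain in which $\pi_m$ also interlaces with $\pi_{m-1}^\rho$, as it does in the chains of Lemma~\ref{lem:chain}. The argument above, applied to the product of the two $L$-values, gives
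\[
 \theta(\pi_m)^2\,\theta(\pi_{m-1})\,\theta(\pi_{m-1}^\rho)\sim1 .
\]
The same relation holds with $\pi_m^\rho$ in place of $\pi_m$, because $\Res_{F/F^+}\M^\rho\cong\Res_{F/F^+}\M$. By induction, $\theta(\pi_m)\sim\theta(\pi_m^\rho)\sim1$ for all $m$.
\end{rem}

\end{document}
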